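\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\,d\textup{vol}}
\newcommand{\MC}{\mathcal M}
\newcommand{\reg}{\textup{reg}}

\begin{document}

\title{On the existence of extremal metrics for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{length extremal metric, sub-static potential, deformation of metrics, local scalar curvature rigidity}

\begin{abstract}
Gromov asked whether every closed manifold that admits a metric of nonnegative scalar curvature also admits a length extremal metric. We show that the answer is no in every dimension $n\geq 4$. For example, every metric on the product of $\mathbb S^{n-2}$ with a surface of genus at least two can be enlarged so that its scalar curvature decreases nowhere and increases somewhere. The proof adapts the dichotomy between deformation and rigidity for vacuum static spaces, with the static equation replaced by an inequality. The enlargement can be arbitrarily small, and we show that this local phenomenon first occurs, among orientable manifolds, in dimension four.
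\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Llarull \cite{Llarull}, a metric on the sphere that dominates the round metric and has scalar curvature at least $n(n-1)$ is round. Following Gromov \cite{Gromov1}, a metric $g$ on a closed manifold is called \emph{length extremal} if every metric $g'$ satisfies
$$
g'\geq g\ \text{ and }\ R[g']\geq R[g]\quad\Longrightarrow\quad R[g']=R[g].
$$
We call $g$ \emph{locally extremal} if this holds for all $g'$ in a $C^2$ neighborhood of $g$. Many metrics are known to be extremal. Among them are the metrics of nonnegative curvature operator and the K\"ahler metrics treated by Goette and Semmelmann \cite{G-S1,G-S2}, and the four-dimensional examples of Bettiol and Goodman \cite{B-G}. See \cite{WWXZ} for recent work on nonspin versions of Llarull's theorem.

In \cite[Problem C]{Gromov1} Gromov asked for verifiable criteria for extremality, and for a description of the manifolds that carry extremal metrics. In particular he asked whether every closed manifold that admits a metric with $R\geq0$ admits a length extremal metric. The works above give sufficient conditions, and we know of no earlier topological obstruction among manifolds of positive scalar curvature. We answer the last question in the negative.

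\begin{theorem}\label{main}
Let $n\geq4$, let $F$ be a closed orientable surface of genus at least two, and let $X^n$ be a closed connected orientable manifold of positive scalar curvature. Then $X\#(\mathbb S^{n-2}\times F)$ admits a metric of positive scalar curvature, but no metric on it is length extremal, or even locally extremal. In particular this holds for $\mathbb S^{n-2}\times F$.
\end{theorem}

Since area extremal metrics are length extremal, these manifolds have no area extremal metric either. The obstruction is a cup product. A class in $H^1(M;\mathbb Z)$ is \emph{fibered} if it is pulled back from $\mathbb S^1$ by a fibration $M\to\mathbb S^1$.

\begin{theorem}\label{topological}
Let $M^n$ $(n\geq3)$ be closed and connected. Assume that a connected orientable finite cover of $M$ has integral classes $a,b$ of degree one, neither of them fibered, with $a\cup b\neq0$ in real cohomology. Then for every metric $g$ on $M$ there is a smooth symmetric tensor $h\geq0$ such that, for all small $t>0$,
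\begin{itemize}
\item $R[g+th]\geq R[g]$ on $M$, and
\item $R[g+th]>R[g]$ at some point.
\end{itemize}
\end{theorem}

The fundamental group may be abelian. For instance, $(\mathbb S^2\times T^2)\#\mathbb{CP}^2$ has positive scalar curvature and satisfies the hypothesis, since its Euler characteristic is nonzero.

Our approach comes from the study of vacuum static spaces. Fischer and Marsden \cite{F-M} and Corvino \cite{Corvino} showed that scalar curvature can be deformed freely unless the adjoint $\gamma^*$ of its linearization has a kernel. Qing and Yuan \cite{Q-Y}, building on \cite{B-M-N,B-M}, proved the complementary statement: if $\gamma^*f=0$, the functional
\begin{equation}\label{functional}
\mathscr F[g']=\int fR[g']\dv[g]
\end{equation}
forces rigidity on small balls where $f>0$. The dichotomy persists under the constraint $g'\geq g$, with the static equation replaced by the \emph{sub-static} inequality
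$$
Sf:=-\gamma^*f=f\Ric-\nabla^2f+(\Delta f)g\geq0 .
$$

\begin{theorem}\label{dichotomy}
Let $(M^n,g)$ $(n\geq3)$ be closed.
\begin{enumerate}
\item Suppose that a smooth function $f\geq0$ is positive on a dense set and satisfies $Sf\geq cfg$ for some $c>0$. If $g'\geq g$, $R[g']\geq R[g]$ and $g'$ is $C^2$ close to $g$, then $g'=g$.
\item Suppose that no nonzero measure $\mu\geq0$ satisfies $S\mu\geq0$. Then there is $h\geq0$ with $R[g+th]>R[g]$ on $M$ for all small $t>0$.
\end{enumerate}
\end{theorem}

Theorem \ref{dichotomy} is elementary. For $f=1$ its first part is the familiar local extremality of metrics with $\Ric>0$. Its second part does not suffice for Theorem \ref{main}. Indeed, every manifold of positive scalar curvature has such a metric containing a round hemisphere, and the height function of the hemisphere, extended by zero, is sub-static. The deformation must therefore be localized, with no loss of scalar curvature at the edge of its support. We do this near two minimal hypersurfaces that cross. The simplest case is the following.

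\begin{theorem}\label{crossing}
Let $\Sigma_1\neq\Sigma_2$ be closed, connected, embedded, two-sided, strictly stable minimal hypersurfaces in a closed manifold $(M^n,g)$, $n\geq3$. If they intersect, then the conclusion of Theorem \ref{topological} holds for $g$, with $h$ supported in any prescribed neighborhood of $\Sigma_1\cup\Sigma_2$.
\end{theorem}

Disjoint stable hypersurfaces have no such effect. This leads to the opposite local answer in dimension three.

\begin{theorem}\label{three}
Every closed orientable $3$-manifold that admits a metric with $R\geq0$ admits a locally extremal one.
\end{theorem}

We do not know whether the metrics in Theorem \ref{three} are length extremal. Our method also says nothing about simply connected manifolds.

Besides \eqref{functional}, we take from \cite{Q-Y} the maximum principle for a quotient of two functions. The infinitely flat cut-off at the edge of the support is modeled on \cite{B-M-N,Q-Y}. That smooth static potentials tend to vanish on area minimizing hypersurfaces is known from \cite{Galloway,H-M-M}, and the flow in Lemma \ref{distance} is the one used in \cite{Galloway,Brendle}. The weak theory of the inequality $Sf\geq0$, and the duality argument in Lemma \ref{rho}, follow ideas of Harvey and Lawson \cite{H-L1,H-L2,H-L3}; see also \cite{Gromov2}.

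\section{Definition of sub-static potentials}

Throughout, $(M^n,g)$ is closed and connected, $n\geq3$, and $\kappa>0$ is a constant with $-\kappa g\leq\Ric\leq\kappa g$. The linearized scalar curvature is
$$
\gamma h=-\Delta\Tr h+\operatorname{div}\operatorname{div}h-\Ric\cdot h .
$$
We write $[h]=|h|+|\nabla h|+|\nabla^2h|$, which is a function on $M$. If $|h|\leq\frac12$, then pointwise
\begin{equation}\label{taylor}
\big|R[g+h]-R[g]-\gamma h\big|\leq C\big(|h|^2+|\nabla h|^2+|h||\nabla^2h|\big)\leq C[h]^2 .
\end{equation}

The mean curvature of a hypersurface $\Sigma$ with unit normal $\nu$ is $H=\operatorname{div}_\Sigma\nu$. For a smooth function $\varphi$,
\begin{equation}\label{normal}
S\varphi(\nu,\nu)=\Tr_{\nu^\perp}\nabla^2\varphi+\Ric(\nu,\nu)\varphi=\Delta_\Sigma\varphi+H\nu(\varphi)+\Ric(\nu,\nu)\varphi .
\end{equation}
If $du\neq0$ and $\nu=\nabla u/|\nabla u|$, we put $\MC u=\Tr_{\nu^\perp}\nabla^2u$. This is $|\nabla u|$ times the mean curvature of the level set, and
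\begin{equation}\label{chain}
S(\psi(u))(\nu,\nu)=\psi'(u)\MC u+\psi(u)\Ric(\nu,\nu).
\end{equation}

\begin{definition}
A \emph{sub-static potential}, or simply a \emph{potential}, on an open set $W\subset M$ is a Radon measure $\mu\geq0$ on $W$ with $S\mu\geq0$. That is, $\int\gamma h\,d\mu\leq0$ for every smooth $h\geq0$ with compact support in $W$.
\end{definition}

\begin{lemma}\label{regularity}
A potential on $W$ has an upper semicontinuous density $f:W\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] If a smooth function $\varphi$ touches $f$ from above at $x$, then $S\varphi(x)\geq0$.
\item[(b)] Let $\lambda_r$ be probability measures on $B_r(x)$ with $\lambda_r(B_s(y))\leq C(s/r)^{n-1}$ for all $r,s,y$. Then $\int f\,d\lambda_r\to f(x)$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth positive definite tensor $k$, the operator
$$
L_k\varphi=k\cdot S\varphi=\big((\Tr k)g-k\big)\cdot\nabla^2\varphi+(k\cdot\Ric)\varphi
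$$
is elliptic, and $\sigma=L_k\mu$ is a nonnegative measure. On a small ball $B\Subset W$, the operator $-L_k$ has a positive Green function $G$. It is at most $C\dist^{2-n}$, and is comparable to $\dist^{2-n}$ on compact subsets. The distribution $u=\mu+G\sigma$ solves $L_ku=0$, so it is smooth. Thus $\mu$ has the upper semicontinuous density $f_k=u-G\sigma$. This function is $L_k$-subharmonic, hence a viscosity subsolution; see \cite{H-L1} for the equivalence of these notions.

The growth condition on $\lambda_r$ gives
$$
\int\dist(z,y)^{2-n}\,d\lambda_r(z)\leq C\dist(x,y)^{2-n},
$$
as one sees by treating the cases $\dist(x,y)\geq2r$ and $\dist(x,y)<2r$ separately. So (b) holds for $f_k$, by dominated convergence if $G\sigma(x)<\infty$ and by semicontinuity otherwise. Taking for $\lambda_r$ the normalized volume of $B_r(x)$, we see that $f=f_k$ is nonnegative and independent of $k$ and $B$. In (a) we therefore have $k\cdot S\varphi(x)\geq0$ for every $k>0$, so $S\varphi(x)\geq0$.
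\end{proof}

We identify a potential with this density. It is bounded on compact subsets of $W$.

\section{Local extremality in general}

\begin{definition}
A smooth tensor $h\geq0$, $h\not\equiv0$, is \emph{improving} if $\gamma h\geq c[h]^2$ on $M$ for some $c>0$.
\end{definition}

By \eqref{taylor}, an improving tensor satisfies $R[g+th]\geq R[g]+\frac t2\gamma h$ for all small $t>0$. So it has the properties required in Theorem \ref{topological}. We construct improving tensors in two steps, one in the interior of a domain and one at its boundary.

\begin{lemma}\label{separation}
Let $W$ be a nonempty open set that carries no nonzero potential, and let $e\in C(\overline W)$ be positive on $\partial W$. Then there is a smooth $k\geq0$ with compact support in $W$ such that $e+\gamma k>0$ on $\overline W$.
\end{lemma}

\begin{proof}
Otherwise the convex set of all functions $e+\gamma k$ misses the open cone of positive functions in $C(\overline W)$. The Hahn--Banach theorem gives a probability measure $\mu$ on $\overline W$ with $\int(e+\gamma k)\,d\mu\leq0$ for all such $k$. By scaling $k$, we find that $\mu|_W$ is a potential and that $\int e\,d\mu\leq0$. The first statement forces $\mu$ to be concentrated on $\partial W$, which contradicts the second.
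\end{proof}

We call an open set $W$ \emph{strictly mean concave} if near each $x\in\partial W$ there is a smooth function $u$ with
$$
u(x)=0,\qquad du(x)\neq0,\qquad \MC u(x)<0,\qquad u\geq0\ \text{ outside }W .
$$
No regularity of $\partial W$ is assumed.

\begin{lemma}\label{edge}
Let $W$ be strictly mean concave. Then there is a smooth $h_1\geq0$, supported in any prescribed neighborhood of $\partial W$, such that $\gamma h_1\geq c[h_1]^2$ on $M\setminus W$ and $\gamma h_1>0$ on $\partial W$.
\end{lemma}

\begin{proof}
For any smooth function $\eta$ of one variable,
\begin{equation}\label{lapse}
\gamma\big(\eta(u)\,du\otimes du\big)=\eta'(u)|du|^2\MC u+\eta(u)\,\gamma(du\otimes du).
\end{equation}
Indeed, the terms containing $\eta''$ cancel. The coefficient of $\eta'$ is $-|du|^2\Delta u-4\nabla^2u(\nabla u,\nabla u)$ in $-\Delta\Tr$, and it is $2|du|^2\Delta u+3\nabla^2u(\nabla u,\nabla u)$ in $\operatorname{div}\operatorname{div}$.

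Fix $x\in\partial W$ and add $\dist(\cdot,x)^4$ to the corresponding $u$. On a small closed ball $B$ about $x$ we then have $|du|^2\MC u\leq-c<0$, and $u\geq\dist(\cdot,x)^4$ on $B\setminus W$. Let $\chi\geq0$ be supported in $B$ and equal to $1$ near $x$. Put
$$
h_x=\chi\,\eta(u)\,du\otimes du,\qquad \eta(r)=e^{-1/(\varepsilon-r)}\ \text{ for }r<\varepsilon,\qquad \eta(r)=0\ \text{ for }r\geq\varepsilon .
$$
For small $\varepsilon$, the set $\operatorname{supp}h_x\setminus W$ lies in the interior of $\{\chi=1\}$, and $0\leq u\leq\varepsilon$ on it. There \eqref{lapse} gives
$$
\gamma h_x\geq(c\varepsilon^{-2}-C)\eta(u)\geq\eta(u),\qquad [h_x]^2\leq C(\varepsilon-u)^{-8}\eta(u)^2\leq C\eta(u).
$$
Hence $\gamma h_x\geq c_x[h_x]^2$ on $M\setminus W$, and $\gamma h_x>0$ near $x$. Since $\partial W$ is compact, a finite sum of these tensors will do.
\end{proof}

\begin{proposition}\label{deformation}
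If a nonempty strictly mean concave open set $W$ carries no nonzero potential, then there is an improving tensor supported in any prescribed neighborhood of $\overline W$.
\end{proposition}

\begin{proof}
Take $h_1$ from Lemma \ref{edge}, apply Lemma \ref{separation} with $e=\gamma h_1$, and let $h=h_1+k$. On the compact set $\overline W$ we have $\gamma h>0$, and hence $\gamma h\geq c[h]^2$. Near $M\setminus W$ we have $h=h_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Part (2) follows from Lemma \ref{separation} with $W=M$ and $e=0$.

For (1), let $h=g'-g\geq0$. A function $q\geq0$ on $\mathbb R$ satisfies $q'(0)^2\leq2q(0)\sup|q''|$. We apply this to $q=h(Y,Y)$, where $Y$ is parallel along a geodesic, and obtain $|\nabla h|^2\leq C\|h\|_{C^2}|h|$. Since $|h|\leq\Tr h$, \eqref{taylor} gives
$$
0\leq\mathscr F[g']-\mathscr F[g]\leq-\int Sf\cdot h\dv+C\|h\|_{C^2}\int f|h|\dv\leq-\big(c-C\|h\|_{C^2}\big)\int f\Tr h\dv .
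$$
So $h=0$ when $\|h\|_{C^2}$ is small.
\end{proof}

\section{Sub-static potentials near minimal hypersurfaces}

In this section we produce the domain required by Proposition \ref{deformation}. For an arbitrary metric, area minimizing hypersurfaces may be degenerate, and they may be singular when $n\geq8$. We allow for both.

\subsection{Walls}
When $M$ is oriented, every class in $H_{n-1}(M;\mathbb Z)$ contains an integral cycle $T$ of least mass. We use the following standard facts \cite{Simon}.
\begin{enumerate}
\item[(M1)] The support of $T$ is a smooth embedded minimal hypersurface outside a compact set of Hausdorff dimension at most $n-8$. Each of its connected components has a connected regular part \cite{Ilmanen}. Thus $T=\sum m_j\Sigma_j$, a finite sum with integers $m_j\geq1$ and disjoint connected $\Sigma_j$. Each $\Sigma_j$ has least mass in its own class and has a stable, two-sided regular part. We call such a $\Sigma_j$ a \emph{minimizer}.
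\item[(M2)] In small balls of radius $r$ centered on it, a minimizer has area comparable to $r^{n-1}$.
\item[(M3)] A point of a minimizer at which a tangent cone is a hyperplane is regular. In particular, a point touched by a smooth ball from the complement is regular, and a minimizer whose regular part is totally geodesic is smooth.
\item[(M4)] A sequence of cycles of least mass in a fixed class subconverges to another such cycle, with Hausdorff convergence of the supports.
\item[(M5)] The least mass in the class $2\alpha$ is twice the least mass in $\alpha$ \cite[\S5.10]{Federer}.
\end{enumerate}

\begin{definition}
A \emph{wall} is either
\begin{itemize}
\item a minimizer with nonempty singular set, or
\item a closed, connected, embedded, two-sided minimal hypersurface $\Sigma_0$ that has a one-sided collar smoothly foliated by hypersurfaces $\Sigma_\tau$, $0\leq\tau\leq\delta$, of constant mean curvature $H(\tau)$, with $H(\tau)>0$ for $\tau>0$. The normal points toward increasing $\tau$.
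\end{itemize}
Two walls \emph{cross} if they have a common regular point near which they do not coincide.
\end{definition}

Let $J=-\Delta_\Sigma-|A|^2-\Ric(\nu,\nu)$ be the Jacobi operator. The next lemma is well known (cf. \cite{B-B-N}).

\begin{lemma}\label{foliation}
A closed, connected, embedded, two-sided stable minimal hypersurface $\Sigma$ has a neighborhood foliated by hypersurfaces $\Sigma_\tau$, $|\tau|<\delta$, of constant mean curvature $H(\tau)$, with $\Sigma_0=\Sigma$. If $\Sigma$ is strictly stable, it is a wall.
\end{lemma}

\begin{proof}
The map $(w,c)\mapsto(Jw-c,\int w)$ is Fredholm of index zero. If $Jw=c$ and $\int w=0$, then $\int wJw=0$. Thus $w$ is a multiple of the positive first eigenfunction, and $w=0$. So the map is invertible. The implicit function theorem gives normal graphs $w_\tau$ of constant mean curvature with $\int w_\tau=\tau$. The derivative $\dot w$ at $\tau=0$ solves $J\dot w=H'(0)$ and $\int\dot w=1$.

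If $\lambda_1(J)=0$, then $H'(0)=0$ and $\dot w$ is a positive first eigenfunction. If $\lambda_1(J)>0$, then $\dot w=H'(0)J^{-1}1$ with $J^{-1}1>0$, so $H'(0)>0$ and $\dot w>0$.
\end{proof}

\begin{lemma}\label{distance}
Let $\Sigma$ be a wall, let $v>0$ be smooth, and let $\hat d$ be the distance to $\Sigma$ in the metric $\hat g=v^{-2}g$. Suppose that $s=\hat d(x)$ is positive and less than the injectivity radius of $\hat g$. Let $c:[0,s]\to M$ be a shortest $\hat g$-geodesic from $\Sigma$ to $x$, with $g$-unit tangent $\nu$. Then $c(0)$ is a regular point. Moreover, for each $\varepsilon>0$ there is a smooth function $u$ that touches $\hat d$ from above at $x$, with $|\nabla u|=1/v$ and
$$
\MC u(x)\leq\varepsilon-\int_0^s\frac{Sv(\nu,\nu)}{v}(c(\sigma))\,d\sigma .
$$
\end{lemma}

\begin{proof}
The $\hat g$-ball of radius $s$ about $x$ touches $\Sigma$ at $c(0)$, so this point is regular by (M3). Bend a small piece of $\Sigma$ away from $x$, keeping the tangent plane at $c(0)$ and adding $\varepsilon'g$ to the second fundamental form there. The $\hat g$-index form of $c$ was nonnegative, and it increases by a positive multiple of $|Y(0)|^2$. Since $c$ has no conjugate points, the form becomes positive definite. So the bent hypersurface has no focal point on $c$, and its $\hat g$-normal exponential map defines a smooth distance function $u$ along $c$. Its normal geodesics meet $\Sigma$, hence $u\geq\hat d$ near $x$.

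The level sets of $u$ move with normal speed $v$. Thus $\partial_\sigma H=Jv$ and $\partial_\sigma v=v\,\nu(v)$, and \eqref{normal} gives
$$
\partial_\sigma\Big(\frac Hv\Big)=-\frac{Sv(\nu,\nu)}v-|A|^2 .
$$
Initially $H=(n-1)\varepsilon'$, and $\MC u=H/v$. Integrate and take $\varepsilon'$ small.
\end{proof}

\subsection{Potentials near one wall}

\begin{proposition}\label{vanishing}
A potential $f$ defined near a wall $\Sigma$ satisfies $f\leq C\dist(\cdot,\Sigma)$ near $\Sigma$.
\end{proposition}

\begin{proof}
We first show that $f=0$ on $\Sigma$.

\emph{Smooth walls.} Shrink the collar so that it lies in the domain of $f$, and let $N=1/|\nabla\tau|$. Then $JN=H'(\tau)$ on $\Sigma_\tau$. For $\varphi=NH(\tau)\omega(\tau)$ with $\omega>0$, \eqref{normal} gives
$$
S\varphi(\nu,\nu)=H^2\big(\omega'+\omega\,\nu(N)\big)-H\omega N|A|^2 .
$$
Fix $C>\max|\nu(N)|$, and choose $m>0$ with $f\leq me^{-C\tau}NH$ on $\Sigma_\delta$. For $\varepsilon>0$ and $0<\tau_1<\delta$, take
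$$
\omega=e^{-C\tau}\Big(m+\frac{\varepsilon}{\tau-\tau_1}\Big),\qquad\tau_1<\tau\leq\delta .
$$
Then $S\varphi(\nu,\nu)<0$. By Lemma \ref{regularity}(a), the quotient $f/\varphi$ has no positive interior maximum. It tends to $0$ as $\tau\to\tau_1$, and it is at most $1$ on $\Sigma_\delta$. So $f\leq\varphi$. Letting $\varepsilon\to0$ and then $\tau_1\to0$, we get $f\leq mNH(\tau)$ for $\tau>0$. Since $H(0)=0$, Lemma \ref{regularity}(b), applied to the normalized volume of $B_r(x)\cap\{\tau>0\}$, shows that $f=0$ on $\Sigma$.

\emph{Singular walls.} We claim that
\begin{equation}\label{restriction}
\Delta_\Sigma f+\Ric(\nu,\nu)f\geq0\quad\text{on }\Sigma_\reg
\end{equation}
in the viscosity sense. Suppose that $f|_\Sigma-\varphi$ has a strict local maximum $0$ at a regular point $y$. Extend $\varphi$ to be constant along normal geodesics, and let $z$ be the signed distance to $\Sigma$. By upper semicontinuity, $f-\varphi-jz^2$ has local maximum points $x_j\to y$ with $jz(x_j)^2\to0$ and $f(x_j)\to f(y)$. Lemma \ref{regularity}(a), in the direction $\nabla z$, gives
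$$
0\leq\Tr_{(\nabla z)^\perp}\nabla^2\varphi+2jz\Delta z+\Ric(\nabla z,\nabla z)f\quad\text{at }x_j .
$$
By minimality $\Delta z=O(|z|)$, and the claim follows in the limit.

Thus \eqref{restriction} holds in the sense of distributions. Since $f$ is bounded, it lies in $W^{1,2}_{\rm loc}(\Sigma_\reg)$. By stability, the noncompact connected manifold $\Sigma_\reg$ carries a function $w>0$ with $Jw=0$ \cite{FC-S}. For $\eta$ with compact support in $\Sigma_\reg$, testing \eqref{restriction} with $\eta^2f$ gives
$$
\int w^2\Big|\nabla\frac{\eta f}w\Big|^2+\int|A|^2\eta^2f^2=\int|\nabla(\eta f)|^2-\int\Ric(\nu,\nu)\eta^2f^2\leq\int f^2|\nabla\eta|^2 .
$$
The singular set has zero $(n-3)$-dimensional measure. So by (M2) there are cut-offs $\eta_j$, equal to $1$ on an exhausting sequence of compact sets, with $\int|\nabla\eta_j|^2\to0$. Hence $f/w$ is constant and $|A|f=0$ almost everywhere. By (M3), $A\not\equiv0$, so $f=0$ almost everywhere on $\Sigma$. Lemma \ref{regularity}(b), applied to the normalized area of $\Sigma\cap B_r(x)$, gives $f=0$ on all of $\Sigma$.

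\emph{The linear bound.} Let $d=\dist(\cdot,\Sigma)$ and $\psi(r)=\varepsilon+r-Br^2$, where $0<\varepsilon\leq1$ and $B$ is large. Take $\delta\leq1/(4B)$ so small that $f$ is defined on $\{d\leq\delta\}$ and Lemma \ref{distance} applies there with $v=1$. Suppose that $f/\psi(d)$ has a positive maximum $m$ at a point where $0<d<\delta$. Let $u$ touch $d$ from above at that point, with $|\nabla u|=1$ and $\Delta u=\MC u\leq1+\kappa$. Then $m\psi(u)$ touches $f$ from above, while
$$
\Tr S(\psi(u))=(n-1)\big(\psi'\Delta u-2B\big)+R[g]\psi\leq(n-1)(1+\kappa-2B)+2n\kappa<0 .
$$
This contradicts Lemma \ref{regularity}(a). So the maximum is attained on $\{d=\delta\}$, and $f\leq C\psi(d)$ with $C$ independent of $\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Potentials near two crossing walls}
The thin tubes around a strictly stable hypersurface are mean convex, which is the wrong sign for Proposition \ref{deformation}. To reverse the sign we would like to move the hypersurface with a strongly subharmonic speed, but a closed hypersurface carries no such function. The second wall resolves this difficulty, because the speed may jump across it.

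\begin{lemma}\label{rho}
Let $\Sigma_1$ and $\Sigma_2$ be crossing walls, and let $K=\Sigma_1\cup\Sigma_2$. Then there are $s_0>0$ and a continuous function $\rho:M\to[0,s_0]$, comparable to $\dist(\cdot,K)$, with the following property. At each $x$ with $0<\rho(x)<s_0$, the function $\rho$ is touched from above by a smooth function $u$ with
$$
du(x)\neq0,\qquad\MC u(x)\leq-3\kappa\rho(x).
$$
\end{lemma}

\begin{proof}
Let $D$ be a small ball about a crossing point. Then $\Sigma_1\cap D$ is a smooth disc, and $D\setminus\Sigma_2$ has two components $D_+$ and $D_-$. By the strong maximum principle, both of them meet $\Sigma_1$. Let $\mathcal G$ be the closure, in the bundle of hyperplanes of $M$, of the set of tangent planes of $(\Sigma_1)_\reg$. Let $\mathcal G_\pm$ be the compact part of $\mathcal G$ lying over $M\setminus D_\mp$.

\emph{Step 1.} We claim that there are $\phi_+,\phi_-\in C^\infty(M)$, equal outside a compact subset of $D$, such that
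\begin{equation}\label{psh}
\Tr_P\nabla^2\phi_\pm>0\quad\text{for all }P\in\mathcal G_\pm .
\end{equation}
If not, the Hahn--Banach theorem gives finite measures $V_\pm\geq0$ on $\mathcal G_\pm$, not both zero, such that
$$
\int\Tr_P\nabla^2\phi_+\,dV_++\int\Tr_P\nabla^2\phi_-\,dV_-=0
$$
for all such pairs. Let $\mu_\pm$ be their projections to $\Sigma_1$, and let $\mu=\mu_++\mu_-$.

Taking $\phi_+=\phi_-$, we see that the varifold $V_++V_-$ is stationary under gradient vector fields. The proof of the monotonicity formula \cite{Simon} uses only radial vector fields, and these are gradients. So $\mu(B_r(x))\leq Cr^{n-1}$ for all $x$, and $\mu$ gives no mass to the singular set.

Over a regular point, $P$ is the tangent plane and $\Tr_P\nabla^2\phi=\Delta_{\Sigma_1}\phi$. By Weyl's lemma, $\mu$ is a nonnegative harmonic function on $(\Sigma_1)_\reg$. Taking $\phi_+\in C_c^\infty(D)$ and $\phi_-=0$ shows that $\mu_+$ is harmonic on $\Sigma_1\cap D$. It vanishes on the nonempty open set $\Sigma_1\cap D_-$, hence on all of $\Sigma_1\cap D$. The same holds for $\mu_-$. Since $(\Sigma_1)_\reg$ is connected, $\mu=0$. This contradiction proves \eqref{psh}.

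\emph{Step 2.} Put $v_\pm=e^{\Lambda\phi_\pm}$. By \eqref{normal},
$$
\frac{Sv_\pm(\nu,\nu)}{v_\pm}\geq\Lambda\Tr_{\nu^\perp}\nabla^2\phi_\pm-\kappa .
$$
Fix $\Lambda$ so large that the right side exceeds $4\kappa$ whenever $\nu^\perp$ lies in a neighborhood $\mathcal N_\pm$ of $\mathcal G_\pm$. Let $d_\pm$ be the distance to $\Sigma_1$ in the metric $v_\pm^{-2}g$.

If $s_0$ is small, $x\notin D_\mp$ and $0<d_\pm(x)<s_0$, then $\nu^\perp\in\mathcal N_\pm$ along every shortest geodesic from $\Sigma_1$ to $x$. Indeed, such a geodesic starts orthogonally at a regular point. Along any sequence of them with lengths tending to zero, the planes $\nu^\perp$ therefore subconverge to an element of $\mathcal G$ lying over $M\setminus D_\mp$. By Lemma \ref{distance}, $d_\pm$ is touched from above at $x$ by a smooth $u$ with $du\neq0$ and $\MC u(x)\leq-3\kappa d_\pm(x)$.

\emph{Step 3.} Decrease $s_0$ so that $\min(d_+,s_0)=\min(d_-,s_0)$ near $\partial D$. This is possible because $v_+=v_-$ outside a compact subset of $D$. On $M\setminus\Sigma_2$ define
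$$
\rho_1=\min(d_-,s_0)\ \text{ in }D_-,\qquad\rho_1=\min(d_+,s_0)\ \text{ elsewhere}.
$$
Near each $x\notin\Sigma_2$, this function equals $\min(d_\pm,s_0)$ for a sign with $x\notin D_\mp$. So $\rho_1$ is continuous on $M\setminus\Sigma_2$, is comparable to $\dist(\cdot,\Sigma_1)$, and has the required property there. Define $\rho_2$ on $M\setminus\Sigma_1$ by exchanging the walls, with a common $s_0$.

Let $\rho=\min(\rho_1,\rho_2)$ on $M\setminus K$, and $\rho=0$ on $K$. This function is comparable to $\dist(\cdot,K)$, so it is continuous across $K$. A function that touches the smaller $\rho_i$ from above also touches $\rho$ from above.
\end{proof}

\begin{proposition}\label{two-walls}
If two walls cross, there is an improving tensor supported in any prescribed neighborhood of their union.
\end{proposition}

\begin{proof}
Let $W=\{\rho<s\}$, where $0<s<s_0$ is as small as we like. By Lemma \ref{rho}, $W$ is strictly mean concave. In view of Proposition \ref{deformation}, it suffices to show that every potential $f$ on $W$ vanishes.

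Fix $0<s'<s$ and put $\psi(r)=\sqrt r/(s'-r)$, so that $r\psi'\geq\frac12\psi$ on $(0,s')$. Consider $f/\psi(\rho)$ on $\{0<\rho<s'\}$. It tends to zero as $\rho\to s'$, since $f$ is bounded on $\{\rho\leq s'\}$. It tends to zero as $\rho\to0$, since $f\leq C\rho$ by Proposition \ref{vanishing}. If it is not identically zero, it has a positive maximum $m$ at some point $x$. With $u$ as in Lemma \ref{rho}, the function $m\psi(u)$ touches $f$ from above at $x$. But \eqref{chain} gives
$$
S(\psi(u))(\nu,\nu)\leq-3\kappa\rho\,\psi'(\rho)+\kappa\psi(\rho)\leq-\tfrac\kappa2\psi(\rho)<0\quad\text{at }x,
$$
contrary to Lemma \ref{regularity}(a). Since $s'$ is arbitrary and $f=0$ on $K$, we conclude that $f\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crossing}]
Both hypersurfaces are walls by Lemma \ref{foliation}. If they coincided near each common point, their intersection would be open and closed in both, and they would be equal. So they cross, and Proposition \ref{two-walls} applies.
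\end{proof}

\section{Manifolds without extremal metrics}

It remains to find crossing walls for an arbitrary metric. In the next two lemmas $M$ is oriented.

\begin{lemma}\label{existence}
If $a\in H^1(M;\mathbb Z)$ is nonzero and not fibered, then its Poincar\'e dual is an integral linear combination of classes of walls.
\end{lemma}

\begin{proof}
Let $T=\sum m_j\Sigma_j$ be a cycle of least mass dual to $a$. Suppose that some component $\Sigma=\Sigma_j$ is not homologous to a wall. Then $\Sigma$ is smooth. Its class $\alpha$ is nonzero, so $\Sigma$ does not separate $M$, and $\alpha$ is primitive. Let $\mathcal F$ be the family of all smooth connected minimizers in $\alpha$.

Take $\Sigma'\in\mathcal F$ with its foliation $\Sigma'_\tau$ from Lemma \ref{foliation}. Suppose that $H(\tau_1)>0$ for some $\tau_1>0$, and let $\tau_0$ be the largest zero of $H$ in $[0,\tau_1]$. Then $\Sigma'_{\tau_0}$ is a wall in the class $\alpha$, which we have excluded. So $H\leq0$ for $\tau>0$, and the area of $\Sigma'_\tau$ is nonincreasing. As $\Sigma'$ has least area, the area is constant. The same argument applies on the other side. Hence all the leaves belong to $\mathcal F$, and the union of the members of $\mathcal F$ is open.

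This union is also closed. By (M4), a sequence in $\mathcal F$ subconverges to a cycle of least mass in $\alpha$ with connected support. The limit has multiplicity one because $\alpha$ is primitive. It is smooth because otherwise it would be a wall.

By (M5), the sum of two members of $\mathcal F$ has least mass in $2\alpha$. By (M1), the two are then equal or disjoint. So $\mathcal F$ partitions $M$, and each member has a product neighborhood made up of members. It follows that $\mathcal F$ is the set of fibers of a fibration $M\to\mathbb S^1$. The other components of $T$ lie in $M\setminus\Sigma\cong\Sigma\times(0,1)$, so their classes are multiples of $\alpha$. Thus $a$ is fibered, a contradiction.
\end{proof}

\begin{lemma}\label{cup}
If two oriented walls do not cross, the cup product of their dual classes vanishes in real cohomology.
\end{lemma}

\begin{proof}
The group $H_2(M;\mathbb Z)$ is generated by smooth maps of closed oriented surfaces. The singular sets have dimension less than $n-2$, so such a map can be perturbed to miss them. Away from the singular sets the union of the two walls is a smooth hypersurface, and we make the map transverse to it. The preimages of the walls are systems of closed curves, dual to the pulled back classes. Any two of these curves are equal or disjoint, so the intersection number is zero.
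\end{proof}

\begin{proof}[Proof of Theorem \ref{topological}]
Lift $g$ to the given cover. By Lemma \ref{existence}, the duals of $a$ and $b$ are combinations of classes of walls. Since $a\cup b\neq0$, Lemma \ref{cup} shows that two of these walls cross. Proposition \ref{two-walls} gives an improving tensor $\tilde h$ on the cover.

Let $h$ be the tensor on $M$ obtained by summing $\tilde h$ over the $q$ sheets. Then $h\geq0$ and $h\not\equiv0$. By the Cauchy--Schwarz inequality,
$$
\gamma h=\sum\gamma\tilde h\geq c\sum[\tilde h]^2\geq\frac cq[h]^2 .
$$
So $h$ is improving.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A product metric on $\mathbb S^{n-2}\times F$ with a small sphere has positive scalar curvature. Hence $M=X\#(\mathbb S^{n-2}\times F)$ has such a metric as well \cite{G-L}.

The natural map $M\to F$ is surjective on fundamental groups and injective on cohomology. Let $a$ and $b$ be the pullbacks of two primitive classes on $F$ with nonzero cup product. The kernel of $a:\pi_1(M)\to\mathbb Z$ surjects onto the fundamental group of an infinite cyclic cover of $F$. This cover has infinite genus, so the kernel is not finitely generated. The kernel of a nonzero fibered class is finitely generated, being the fundamental group of a component of a fiber. So $a$ is not fibered, and neither is $b$. Theorem \ref{topological} applies.
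\end{proof}

\section{Local extremality in dimension three}

We finish by constructing metrics that have any number of disjoint walls and satisfy the hypothesis of Theorem \ref{dichotomy}(1).

\begin{proof}[Proof of Theorem \ref{three}]
If $M$ has no metric of positive scalar curvature, then every metric with $R\geq0$ is scalar flat \cite{K-W}. Such a metric is length extremal. Otherwise, by the work of Schoen--Yau, Gromov--Lawson and Perelman (see \cite{Marques}), $M$ is a connected sum of spherical space forms and copies of $\mathbb S^2\times\mathbb S^1$. So $M$ is obtained from finitely many space forms of curvature one by removing small balls and gluing the boundary spheres in pairs.

Near the center of each ball, write the metric as $dr^2/q+r^2g_{\mathbb S^2}$, where $q=1-r^2$. Fix $r_0<\frac14$ so that the balls $\{r\leq2r_0\}$ are embedded and disjoint. Let $\chi(r)$ be a cut-off that equals $1$ for $r\leq r_0$ and vanishes near $r=2r_0$. For small $r_*>0$ put
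$$
w=\chi\sqrt{r_*/r},\qquad f=1-w,\qquad V=qf,\qquad g=\frac{dr^2}V+r^2g_{\mathbb S^2}\qquad(r_*\leq r\leq2r_0).
$$
Elsewhere keep the round metric and put $f=1$. Since $V$ has a simple zero at $r_*$, the function $r$ is a smooth even function of the signed distance to $\{r=r_*\}$. Gluing along these spheres therefore gives a smooth metric $g$ on $M$, and a smooth $f\geq0$ that vanishes only on the necks.

Let $\theta=r\partial_r$, let $\nu$ be the radial unit vector, and let $e$ be a unit vector tangent to the spheres. The mixed components of $Sf$ vanish, and
$$
r^2Sf(\nu,\nu)=2V\theta f-f\theta V,\qquad r^2Sf(e,e)=\big(1-V-\tfrac12\theta V\big)f+V\theta^2f+\tfrac12\theta V\,\theta f .
$$
For $r_*<r\leq r_0$ we have $\theta f=w/2$, $\theta^2f=-w/4$ and $\theta V=qw/2-2r^2f$. Using $f+w=1$ and $q\geq r^2$, we obtain
\begin{align*}
\frac{r^2Sf(\nu,\nu)}f&=\frac{qw}2+2r^2f\geq\frac{r^2}2,\\
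\frac{r^2Sf(e,e)}f&=r^2+\frac{qw}2+r^2f+\frac{qw^2}{8f}-\frac{r^2w}2\geq\frac{r^2}2,\\
\frac{r^2R[g]}2&=1-V-\theta V=r^2+\frac{qw}2+2r^2f\geq r^2 .
\end{align*}
On the rest of $M$, as $r_*\to0$, the pair $(g,f)$ converges smoothly to the round metric with $f=1$, for which $Sf=2g$. So for small $r_*$ we have $R[g]>0$ and $Sf\geq\frac12fg$ on all of $M$. By Theorem \ref{dichotomy}(1), $g$ is locally extremal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B-G} R. G. Bettiol and M. J. Goodman, \emph{Extremality and rigidity for scalar curvature in dimension four}, Selecta Math. (N.S.) 30 (2024).

\bibitem{B-B-N} H. Bray, S. Brendle and A. Neves, \emph{Rigidity of area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. 18 (2010), 821--830.

\bibitem{Brendle} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. IH\'ES 117 (2013), 247--269.

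\bibitem{B-M} S. Brendle and F. C. Marques, \emph{Scalar curvature rigidity of geodesic balls in $S^n$}, J. Differential Geom. 88 (2011), 379--394.

\bibitem{B-M-N} S. Brendle, F. C. Marques and A. Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. 185 (2011), 175--197.

\bibitem{Corvino} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. 214 (2000), 137--189.

\bibitem{Federer} H. Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. 24 (1974), 351--407.

\bibitem{F-M} A. Fischer and J. Marsden, \emph{Deformations of the scalar curvature}, Duke Math. J. 42 (1975), 519--547.

\bibitem{FC-S} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

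\bibitem{Galloway} G. Galloway, \emph{On the topology of black holes}, Comm. Math. Phys. 151 (1993), 53--66.

\bibitem{G-S1} S. Goette and U. Semmelmann, \emph{Spin$^c$ structures and scalar curvature estimates}, Ann. Global Anal. Geom. 20 (2001), 301--324.

\bibitem{G-S2} S. Goette and U. Semmelmann, \emph{Scalar curvature estimates for compact symmetric spaces}, Differential Geom. Appl. 16 (2002), 65--78.

\bibitem{Gromov1} M. Gromov, \emph{A dozen problems, questions and conjectures about positive scalar curvature}, in: Foundations of Mathematics and Physics One Century After Hilbert, Springer, 2018, 135--158.

\bibitem{Gromov2} M. Gromov, \emph{Plateau--Stein manifolds}, Cent. Eur. J. Math. 12 (2014), 923--951.

\bibitem{G-L} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{H-L1} F. R. Harvey and H. B. Lawson, \emph{The equivalence of viscosity and distributional subsolutions for convex subequations: a strong Bellman principle}, Bull. Braz. Math. Soc. 44 (2013), 621--652.

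\bibitem{H-L2} F. R. Harvey and H. B. Lawson, \emph{The restriction theorem for fully nonlinear subequations}, Ann. Inst. Fourier 64 (2014), 217--265.

\bibitem{H-L3} F. R. Harvey and H. B. Lawson, \emph{Geometric plurisubharmonicity and convexity: an introduction}, Adv. Math. 230 (2012), 2428--2456.

\bibitem{H-M-M} L.-H. Huang, D. Martin and P. Miao, \emph{Static potentials and area minimizing hypersurfaces}, Proc. Amer. Math. Soc. 146 (2018), 2647--2661.

\bibitem{Ilmanen} T. Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations 4 (1996), 443--467.

\bibitem{K-W} J. Kazdan and F. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. 10 (1975), 113--134.

\bibitem{Llarull} M. Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. 310 (1998), 55--71.

\bibitem{Marques} F. C. Marques, \emph{Deforming three-manifolds with positive scalar curvature}, Ann. of Math. 176 (2012), 815--863.

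\bibitem{Q-Y} J. Qing and W. Yuan, \emph{On scalar curvature rigidity of vacuum static spaces}, Math. Ann. 365 (2016), 1257--1277.

\bibitem{Simon} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.

\bibitem{WWXZ} G. Wang, J. Wang, Z. Xie and B. Zhu, \emph{Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds}, arXiv:2609.15907.

\end{thebibliography}

\end{document}
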